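\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\s{\mathbb{S}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\io{\int_{\Omega}}
\def\irn{\int_{\rn}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\dd{\,\mathrm{d}}
\def\ssm{\smallsetminus}

\title{Limiting profiles and their precise decay for a semilinear elliptic equation with a shrinking region of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Schrödinger equation whose self-focusing core shrinks to a point. For a Lipschitz core, we prove that a sequence of rescaled solutions is relatively compact, and so has limiting profiles, if and only if its Morse indices are bounded. This fails for general open cores. For a core of any shape and every subcritical exponent, we find the exact rate of decay of every limiting profile, positive or nodal. There are infinitely many rates, with logarithmic corrections along a sequence of exponents that starts at the Serrin exponent, and all of them occur.
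\end{abstract}

\section{Introduction}

Let $N\geq3$, $2<p<2^*:=\frac{2N}{N-2}$, and let $\Omega\subset\rn$ be nonempty, open and bounded. Set $Q:=1$ in $\Omega$ and $Q:=-1$ in $\rn\ssm\Omega$. We are concerned with the problem
\begin{equation}\label{eq:eps}
\begin{cases}
-\Delta v+v=Q(\frac x\eps)|v|^{p-2}v,\\
v\in H^1(\rn),
\end{cases}
\end{equation}
for small $\eps>0$. It models light guided by a medium that is self-focusing in the core $\eps\Omega$ and defocusing elsewhere.

Ackermann and Szulkin \cite{as} discovered that solutions concentrate as $\eps\to0$; see also \cite[Section 6]{css}. The rescaling $u(x):=\eps^\alpha v(\eps x)$, with
$$\alpha:=\frac2{p-2},$$
leads to the limit problem
\begin{equation}\label{eq:limit}
\begin{cases}
-\Delta w=Q(x)|w|^{p-2}w,\\
w\in E:=D^{1,2}(\rn)\cap L^p(\rn).
\end{cases}
\end{equation}
Fang and Wang \cite{fw} showed that, for a ball, the rescaled positive least energy solutions converge along a subsequence to a solution of \eqref{eq:limit}. Clapp, Hernández-Santamaría and Saldaña \cite[Theorems 1.2 and 1.3]{chs} extended this to every $\Omega$ and to least energy nodal solutions. Our first result replaces the least energy assumption with a necessary and sufficient condition.

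\begin{theorem}\label{thm:profile}
Let $\eps_n\to0$, let $v_n$ be a nontrivial solution of \eqref{eq:eps} with $\eps=\eps_n$, and let $u_n(x):=\eps_n^\alpha v_n(\eps_nx)$. Consider the following statements.
\begin{itemize}
\item[$(a)$] Every subsequence of $(u_n)$ has a further subsequence that converges strongly in $E$ to a nontrivial solution of \eqref{eq:limit}.
\item[$(b)$] $(u_n)$ is bounded in $L^p(\Omega)$.
\item[$(c)$] The Morse indices of the solutions $v_n$ are bounded.
\end{itemize}
Then $(a)\Leftrightarrow(b)\Rightarrow(c)$. If $\Omega$ has Lipschitz boundary, the three statements are equivalent. There is a bounded open set $\Omega$ for which $(c)$ does not imply $(a)$.
\end{theorem}

Bounding solutions through their Morse index is an idea of Bahri and Lions \cite{bl}. Ramos, Terracini and Troestler \cite{rtt} applied it to smooth sign-changing weights. Here the weight jumps, and the main step is a Liouville theorem for an interface that is a Lipschitz graph.

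Next we address the decay of the limiting profiles. By \cite[Theorem 1.5]{chs}, every solution of \eqref{eq:limit} is $O(|x|^{2-N})$, and for $p>\frac{2N-2}{N-2}$ the positive ones are bounded below near infinity by $C_\delta|x|^{2-N-\delta}$ for each $\delta>0$. Problem 1.6 of \cite{chs} asks for the precise decay of the solutions for all $p$. For \emph{positive} solutions the answer is known. Sharp bounds for $p\leq\frac{2N-2}{N-2}$ are given by Clapp, Morales-Encinos, Saldaña and Soares \cite[Proposition 1.6]{cmss}, and the asymptotics of positive solutions of $\Delta w=w^{p-1}$ in exterior domains go back to Véron \cite{v1}. We answer the question for \emph{all} solutions.

For each integer $k\geq0$ set
$$\beta_k:=N-2+k,\qquad p_k:=2+\frac2{\beta_k},\qquad
\rho_k(r):=\begin{cases}
r^{-\beta_k}&\text{if }p>p_k,\\
(r\sqrt{\log r})^{-\beta_k}&\text{if }p=p_k,\\
r^{-\alpha}&\text{if }p<p_k.
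\end{cases}$$
Thus $p_0=\frac{2N-2}{N-2}$ is the Serrin exponent and $p_k$ decreases to $2$. We write $\s$ for the unit sphere in $\rn$, $\cH_k$ for the space of spherical harmonics of degree $k$, and $P_k:L^2(\s)\to\cH_k$ for the orthogonal projection. The function $r^{-\alpha}\omega(\theta)$ solves $\Delta w=|w|^{p-2}w$ if and only if
\begin{equation}\label{eq:sphere}
-\Delta_\s\omega+|\omega|^{p-2}\omega=\ell\omega\quad\text{on }\s,\qquad\text{where }\ell:=\alpha(\alpha+2-N).
\end{equation}

\begin{theorem}\label{thm:decay}
Let $w$ be a nontrivial solution of \eqref{eq:limit}. There are an integer $k\geq0$ and $C>1$ such that
$$C^{-1}\rho_k(r)\leq\max_{|x|=r}|w(x)|\leq C\rho_k(r)\qquad\text{for all large }r.$$
More precisely, the $L^p(\s)$-norm of $\psi_r(\theta):=w(r\theta)/\rho_k(r)$ has a finite positive limit as $r\to\infty$, and the following hold.
\begin{itemize}
\item[$(i)$] If $p>p_k$, then $\psi_r\to Y$ in $\cC^2(\s)$ for some $Y\in\cH_k\ssm\{0\}$.
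\item[$(ii)$] If $p=p_k$, then $\psi_r\to Y$ in $\cC^2(\s)$ for some $Y\in\cH_k\ssm\{0\}$ such that
\begin{equation}\label{eq:Y}
P_k(|Y|^{p-2}Y)=\tfrac12(N-2+k)(N-2+2k)\,Y.
\end{equation}
\item[$(iii)$] If $p<p_k$, then $(\psi_r)$ is relatively compact in $\cC^2(\s)$ as $r\to\infty$, and its cluster points are nontrivial solutions of \eqref{eq:sphere}.
\end{itemize}
\end{theorem}

The closest earlier results for solutions of either sign are due to Véron \cite{v1} and to Chen, Matano and Véron \cite{cmv}. The former shows that, for $p\geq p_1$, the quotient $w/\rho_0$ tends to a constant, which may be zero. The latter establishes the alternative between self-similar and harmonic behavior for isolated singularities in the plane. Statements $(i)$ and $(iii)$ follow this classical pattern; see also \cite{v2}. The delicate case is $(ii)$ with $k\geq1$, where the nonlinearity selects both the rate and the profile. For $k\geq1$ the solutions of \eqref{eq:Y} come in continua, and the nonlinearity is not analytic. We obtain a single limit from Kurdyka's inequality, using that $p_k$ is rational.

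In many situations we can identify the limit in $(iii)$ too. For $\nu\in\s$, let $\omega_\nu$ denote the solution of \eqref{eq:sphere} that is odd with respect to the hyperplane $\nu^\perp$ and positive where $\theta\cdot\nu>0$. We will see that it is unique, and that it exists exactly when $p<p_1$. A function is \emph{foliated Schwarz symmetric} with respect to $\nu$ if, on each sphere centered at the origin, it is a nondecreasing function of $x\cdot\nu$.

\begin{theorem}\label{thm:shape}
Let $w$ be a nontrivial solution of \eqref{eq:limit}.
\begin{itemize}
\item[$(i)$] If $p\geq p_2=2+\frac2N$, then $\psi_r$ converges in $\cC^2(\s)$. In case $(iii)$ of Theorem \ref{thm:decay} the limit is $\pm\ell^{1/(p-2)}$ or some $\omega_\nu$.
\item[$(ii)$] Let $p\in(2,2^*)$ be arbitrary and let $w$ be foliated Schwarz symmetric with respect to $\nu$. Then, in $\cC^2(\s)$, either $w(r\,\cdot)/\rho_0(r)$ converges to a nonzero constant, or $w(r\,\cdot)/\rho_1(r)$ converges to a positive multiple of $\theta\cdot\nu$ (if $p\geq p_1$) or to $\omega_\nu$ (if $p<p_1$).
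\end{itemize}
\end{theorem}

By \cite[Theorem 1.4]{chs}, statement $(ii)$ applies to every least energy nodal solution when $\Omega$ is smooth and radially symmetric. Our last result shows that no rate can be removed from Theorem \ref{thm:decay}.

\begin{theorem}\label{thm:rates}
Let $\Omega$ be radially symmetric, $k\geq0$ and $\eps_n\to0$. There are solutions $v_n$ of \eqref{eq:eps} with $\eps=\eps_n$ such that a subsequence of $(u_n)$ converges strongly in $E$ to a solution $w$ of \eqref{eq:limit} for which $w(r\,\cdot)/\rho_k(r)$ has a nonzero limit in $\cC^2(\s)$. If $p\geq p_k$, this limit is a positive multiple of $\operatorname{Re}(\theta_1+\mathrm{i}\theta_2)^k$.
\end{theorem}

The list of decay rates is therefore complete. Two finer questions are not settled here.

\begin{problem}
If $p<p_2$, is the cluster point in Theorem \ref{thm:decay}$(iii)$ always unique? Which alternative of Theorem \ref{thm:shape}$(ii)$ holds for the least energy nodal solutions when $\Omega$ is a ball?
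\end{problem}

Section \ref{sec:profile} contains the proof of Theorem \ref{thm:profile}, and Section \ref{sec:decay} that of Theorem \ref{thm:decay}. In Section \ref{sec:shape} we study \eqref{eq:sphere} and prove Theorem \ref{thm:shape}. The solutions of Theorem \ref{thm:rates} are constructed in Section \ref{sec:rates}.

\section{The limit profile of solutions with bounded Morse index}\label{sec:profile}

We write $f(s):=|s|^{p-2}s$, $\|u\|_\eps^2:=\irn(|\nabla u|^2+\eps^2u^2)$, and $B_r$ for the ball of radius $r$ centered at the origin. The rescaling turns \eqref{eq:eps} into
\begin{equation}\label{eq:rescaled}
-\Delta u+\eps^2u=Q(x)f(u),\qquad u\in H^1(\rn).
\end{equation}
It preserves the Morse index, which is the maximal dimension of a subspace of $H^1(\rn)$ on which the form $\|\vp\|_\eps^2-(p-1)\irn Q|u|^{p-2}\vp^2$ is negative definite. Solutions of \eqref{eq:limit} and \eqref{eq:rescaled} belong to $\cC^1(\rn)\cap W^{2,s}_{loc}(\rn)$ for all $s<\infty$ \cite[Lemmas 2.4 and 3.3]{chs}.

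We use two classical facts. The first is the Keller--Osserman estimate (see \cite{v2}): if $u$ is continuous and $\Delta|u|\geq|u|^{p-1}$ in the ball of radius $r$ about $x$, then $|u(x)|\leq C(N,p)r^{-\alpha}$. By Kato's inequality, it applies to our solutions outside $\overline\Omega$. The second is unique continuation \cite{jk}: if $u\in W^{2,2}_{loc}(\rn)$ satisfies $|\Delta u|\leq V|u|$ with $V$ locally bounded and vanishes on a nonempty open set, then $u\equiv0$.

\begin{lemma}\label{lem:compact}
In Theorem \ref{thm:profile}, $(b)$ implies $(a)$.
\end{lemma}

\begin{proof}
Testing \eqref{eq:rescaled} with $u_n$ and using Sobolev's inequality, we get
\begin{equation}\label{eq:nehari}
\|u_n\|_{\eps_n}^2+\int_{\rn\ssm\Omega}|u_n|^p=\io|u_n|^p\leq C\Big(\irn|\nabla u_n|^2\Big)^{p/2}.
\end{equation}
So $(u_n)$ is bounded in $E$ and $\io|u_n|^p$ is bounded away from $0$. Any subsequence has a further subsequence that converges, weakly in $E$ and strongly in $L^p_{loc}(\rn)$, to some $w\neq0$. As $\cC_c^\infty(\rn)$ is dense in $E$, $w$ is a weak solution of \eqref{eq:limit}. Hence
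$$\limsup_{n\to\infty}\Big(\irn|\nabla u_n|^2+\int_{\rn\ssm\Omega}|u_n|^p\Big)\leq\io|w|^p=\irn|\nabla w|^2+\int_{\rn\ssm\Omega}|w|^p.$$
By weak lower semicontinuity, each integral on the left converges to its counterpart on the right. Therefore $u_n\to w$ strongly in $E$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $D=\rn$, or $D=\{(x',x_N):x_N>h(x')\}$ with $h:\R^{N-1}\to\R$ Lipschitz. Set $Q_D:=1$ in $D$ and $Q_D:=-1$ elsewhere. Let $U\in\cC^1(\rn)\cap W^{2,2}_{loc}(\rn)$ solve $-\Delta U=Q_Df(U)$, and assume that, for some $R_0>0$,
\begin{equation}\label{eq:stable}
(p-1)\irn Q_D|U|^{p-2}\vp^2\leq\irn|\nabla\vp|^2\qquad\text{for all }\vp\in\cC_c^1(\rn\ssm\overline B_{R_0}).
\end{equation}
Then $U\equiv0$.
\end{lemma}

\begin{proof}
The case $D=\rn$ is contained in \cite[Theorem 2]{f}, so let $D$ be an epigraph. For $0\leq\eta\in\cC_c^1(\rn\ssm\overline B_{R_0})$ set
$$G:=\irn(|\nabla U|^2\eta^2+U^2|\nabla\eta|^2),\qquad I:=\irn|U|^p\eta^2.$$
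Testing the equation with $U\eta^2$ and using \eqref{eq:stable}, we find
$$\irn|\nabla(U\eta)|^2=\irn Q_D|U|^p\eta^2+\irn U^2|\nabla\eta|^2\leq\frac1{p-1}\irn|\nabla(U\eta)|^2+\irn U^2|\nabla\eta|^2.$$
Thus $G\leq C\irn U^2|\nabla\eta|^2$.

Since $Q_D$ changes sign, this does not yet control $I$. Let
$$d:=x_N-h(x'),\qquad s:=d\,|U|^{\frac{p-2}2},\qquad\chi:=\tanh s.$$
Almost everywhere in $\{U\neq0\}$,
$$\nabla\chi=(1-\chi^2)\Big(|U|^{\frac{p-2}2}\nabla d+\frac{p-2}2\,s\,\frac{\nabla U}U\Big),$$
and $s(1-\chi^2)$ is bounded. It follows that $U\chi$ and $|U|^{\frac{p+2}2}\chi$ are locally Lipschitz. Note that $Q_D\chi=|\chi|$ and $\partial_Nd=1$. Testing the equation with $U\chi\eta^2$, and expanding the identity $\irn\partial_N(|U|^{\frac{p+2}2}\chi\eta^2)=0$, we obtain, respectively,
$$\irn|\chi||U|^p\eta^2\leq C(G+\sqrt{GI})\qquad\text{and}\qquad\irn(1-\chi^2)|U|^p\eta^2\leq C\sqrt{GI}.$$
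As $|\chi|+1-\chi^2\geq1$, adding these inequalities gives $I\leq CG$. Therefore
$$\irn(|\nabla U|^2+|U|^p)\eta^2\leq C\irn U^2|\nabla\eta|^2.$$
Take $\eta=\zeta^m$ with $m:=\frac p{p-2}$. By Young's inequality, the left-hand side is at most $C\irn|\nabla\zeta|^{2m}$. Let $\zeta$ be a standard cut-off function supported in $B_{2R}\ssm\overline B_{R_0}$ and equal to $1$ in $B_R\ssm B_{2R_0}$. Since $2m>N$, letting $R\to\infty$ shows that $|\nabla U|^2+|U|^p$ is integrable.

Now let $\zeta_R:=\zeta_1(\cdot/R)$, where $\zeta_1\in\cC_c^\infty(B_2)$, $0\leq\zeta_1\leq1$, and $\zeta_1=1$ in $B_1$. Testing with $\zeta_R\partial_NU$ and integrating by parts in $x_N$ on each side of $\partial D$ yields
$$\frac2p\int_{\R^{N-1}}(\zeta_R|U|^p)(x',h(x'))\dd x'=\irn\Big[\Big(\frac{|\nabla U|^2}2-\frac{Q_D|U|^p}p\Big)\partial_N\zeta_R-\partial_NU\,\nabla U\cdot\nabla\zeta_R\Big].$$
The right-hand side is $O(1/R)$, so $U=0$ on $\partial D$. We may then test with the function that equals $0$ in $D$ and $U\zeta_R^2$ elsewhere. This gives
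$$\int_{\rn\ssm D}|U|^p\zeta_R^2\leq\irn U^2|\nabla\zeta_R|^2\leq CR^{\frac Nm-2}\to0.$$
So $U=0$ in $\rn\ssm D$, and $U\equiv0$ by unique continuation.
\end{proof}

\begin{lemma}\label{lem:example}
Let $B^j$ be the open ball with center $(2^{-j},0,\dots,0)$ and radius $\kappa4^{-j}$, and let $\Omega:=\bigcup_{j\geq1}B^j$. If $\kappa\in(0,\frac18)$ is small enough then, for any $\eps_n>0$, there are solutions $u_n$ of \eqref{eq:rescaled} with $\eps=\eps_n$ that have Morse index at most $1$ and satisfy $\irn|\nabla u_n|^2\to\infty$.
\end{lemma}

\begin{proof}
We use a penalization in the spirit of \cite{df}. Let $\widehat B^j$ be the ball of radius $2^{-j-2}$ concentric with $B^j$. Then $\widehat B^j\cap\Omega=B^j$ and $\operatorname{dist}(\partial\widehat B^j,\Omega)\geq2^{-j-3}$. So there is $K=K(N,p)$ such that, with $T_j:=K2^{j\alpha}$,
\begin{equation}\label{eq:Tj}
|u|\leq\tfrac12T_j\ \text{ on }\partial\widehat B^j\qquad\text{whenever }\Delta|u|\geq|u|^{p-1}\text{ in }\rn\ssm\overline\Omega.
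\end{equation}
Let $f_j\in\cC^1(\R)$ be equal to $f$ in $[-T_j,T_j]$ and affine on each of the two remaining half-lines, and let $F_j(s):=\int_0^sf_j$. Then $0\leq f_j'\leq V_j:=(p-1)K^{p-2}4^j$. Set $V:=V_j$ in $B^j$ and $V:=0$ outside $\Omega$. As $\irn V^{N/2}\leq C\kappa^N$, for small $\kappa$ we have
\begin{equation}\label{eq:V}
\irn V\vp^2\leq\frac{p-2}{2p}\irn|\nabla\vp|^2\quad\text{for all }\vp\in H^1(\rn),\qquad V_j(\kappa4^{-j})^2\leq1\quad\text{for all }j.
\end{equation}
Fix $n$ and consider the $\cC^2$ functional
$$J(u):=\frac12\|u\|_{\eps_n}^2+\frac1p\int_{\rn\ssm\Omega}|u|^p-\frac1p\int_{B^n}|u|^p-\sum_{j\neq n}\int_{B^j}F_j(u),\qquad u\in H^1(\rn).$$
By \eqref{eq:V}, it has the mountain pass geometry and $J(u)-\frac1pJ'(u)u\geq\frac{p-2}{4p}\|u\|_{\eps_n}^2$. Its gradient is a strongly monotone map minus a compact one, and its Hessian is a positive definite operator minus a compact one. So $J$ satisfies the Palais--Smale condition and its Hessian is Fredholm. Such a functional has a critical point $u_n\neq0$ at the mountain pass level with Morse index at most $1$; see \cite{ls} and \cite[Chapter 10]{g}.

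Let $j\neq n$ and $M:=\sup_{\widehat B^j}|u_n|$, which is finite by local regularity. Then $-\Delta|u_n|\leq MV$ in $\widehat B^j$. The Newtonian potential of a ball of radius $r$ is at most $r^2/2$. So \eqref{eq:Tj}, \eqref{eq:V} and the maximum principle give $M\leq\frac12T_j+\frac12M$, that is, $M\leq T_j$. Hence $u_n$ solves \eqref{eq:rescaled}, with the same Morse index. Finally, $J'(u_n)u_n=0$ and \eqref{eq:V} yield
$$\frac12\irn|\nabla u_n|^2\leq\int_{B^n}|u_n|^p\leq C|B^n|^{1-\frac p{2^*}}\Big(\irn|\nabla u_n|^2\Big)^{p/2}.$$
As $|B^n|\to0$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Clearly $(a)$ implies $(b)$, and Lemma \ref{lem:compact} gives the converse. By the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{rs}, the Morse index of $u_n$ is at most $C\io|u_n|^{(p-2)N/2}$. Since $\frac{(p-2)N}2<p$, $(b)$ implies $(c)$. Lemma \ref{lem:example} provides the counterexample.

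Assume now that $\partial\Omega$ is Lipschitz, that $(c)$ holds and that $(b)$ fails. Along a subsequence, $M_n:=\max_{\overline\Omega}|u_n|=|u_n(x_n)|\to\infty$, with $x_n\in\overline\Omega$. Testing \eqref{eq:rescaled} with $(\pm u_n-M_n)^+$, which vanishes in $\Omega$, shows that $|u_n|\leq M_n$ in $\rn$. Let $r_n:=M_n^{-1/\alpha}$, $U_n(y):=M_n^{-1}u_n(x_n+r_ny)$ and $Q_n(y):=Q(x_n+r_ny)$. Then
$$-\Delta U_n+\eps_n^2r_n^2U_n=Q_nf(U_n),\qquad|U_n|\leq|U_n(0)|=1.$$
A subsequence converges in $\cC^1_{loc}(\rn)$ and weakly in $W^{2,2}_{loc}(\rn)$ to some $U$ with $|U(0)|=1$.

Passing to a further subsequence, $\operatorname{dist}(x_n,\partial\Omega)/r_n$ either tends to infinity or is bounded. In the first case $Q_n\to1$ pointwise. In the second we may assume that $x_n\to x_0\in\partial\Omega$ and that, near $x_0$, $\Omega$ is the epigraph of a Lipschitz function $h_0$. The functions $r_n^{-1}(h_0(x_n'+r_ny')-x_{n,N})$ are uniformly Lipschitz and bounded at $y'=0$, so a subsequence converges locally uniformly. In both cases $Q_n\to Q_D$ a.e., with $D$ as in Lemma \ref{lem:liouville}, and $-\Delta U=Q_Df(U)$.

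As $U\not\equiv0$, \eqref{eq:stable} fails for every $R_0$. So there are infinitely many functions with pairwise disjoint compact supports that violate it. For large $n$, any given finite number of them span a space on which the quadratic form associated with $U_n$ is negative definite. This contradicts $(c)$.
\end{proof}

\section{Decay at infinity}\label{sec:decay}

Fix a nontrivial solution $w$ of \eqref{eq:limit}. From now on $|\cdot|_q$ is the norm in $L^q(\s)$. The eigenvalue of $-\Delta_\s$ on $\cH_j$ is $\lambda_j:=j\beta_j$, and
\begin{equation}\label{eq:factor}
\ell-\lambda_j=(\alpha+j)(\alpha-\beta_j).
\end{equation}
In particular, $\ell-\lambda_j$, $\alpha-\beta_j$ and $p_j-p$ have the same sign.

By the Keller--Osserman estimate, $z(t,\theta):=e^{\alpha t}w(e^t\theta)$ is bounded for large $t$, and only such $t$ are considered below. It satisfies
\begin{equation}\label{eq:cyl}
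z_{tt}-az_t+\Delta_\s z+\ell z=f(z),\qquad a:=2\alpha+2-N.
\end{equation}
Note that $a>0$ because $p<2^*$. Interior $L^s$ and Schauder estimates give, for $\gamma\in(0,1)$,
\begin{equation}\label{eq:schauder}
\|z\|_{\cC^{2,\gamma}([t-\frac12,t+\frac12]\times\s)}\leq C\sup_{|s|\leq1}|z(t+s)|_\infty.
\end{equation}
Outside $\overline\Omega$, the function $|w|$ is subharmonic and tends to $0$ at infinity. If $w$ vanished on a large sphere, it would vanish outside it, and hence everywhere. Thus $z(t)\neq0$ for every large $t$.

The proof of Theorem \ref{thm:decay} takes five lemmas. The first one is the standard energy argument; cf.\ \cite{cmv,v2}.

\begin{lemma}\label{lem:energy}
The limit $L:=\lim_{t\to\infty}|z(t)|_p$ exists, and every cluster point of $z(t)$ in $\cC^2(\s)$ solves \eqref{eq:sphere}. If $L>0$, then $p<p_0$.
\end{lemma}

\begin{proof}
Let $\cE(\omega):=\frac12\int_\s(|\nabla\omega|^2-\ell\omega^2)+\frac1p|\omega|_p^p$. By \eqref{eq:cyl}, the bounded function $\cE(z)-\frac12|z_t|_2^2$ has derivative $-a|z_t|_2^2$. So it has a limit $\cE_\infty$, and $|z_t|_2^2$ is integrable. If $t_n\to\infty$, it follows from \eqref{eq:schauder} that a subsequence of $z(t_n+\cdot)$ converges in $\cC^2_{loc}$ to a solution $\omega$ of \eqref{eq:cyl} that does not depend on $t$. Thus $\omega$ solves \eqref{eq:sphere} and $\cE(\omega)=\cE_\infty$. Testing \eqref{eq:sphere} with $\omega$ gives $\cE_\infty=-\frac{p-2}{2p}|\omega|_p^p$, so all cluster points have the same $L^p$-norm. The same test shows that $\ell>0$ if $\omega\neq0$.
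\end{proof}

Let $\Lambda:=\sum_jjP_j$ and $A:=\sum_j(\beta_j-\alpha)P_j$, both with domain $H^1(\s)$, and let $\delta(t):=\sup_{s\geq t}|z(s)|_\infty^{p-2}$.

\begin{lemma}\label{lem:first}
We have
\begin{equation}\label{eq:first}
z_t+Az=-g,\qquad\text{where }g(t):=\int_0^\infty e^{-s(\alpha+\Lambda)}f(z(t+s))\dd s.
\end{equation}
Furthermore,
\begin{equation}\label{eq:bounds}
|z(t+1)|_\infty\leq C|z(t)|_2\qquad\text{and}\qquad|g(t)|_2\leq\delta(t)|z(t)|_2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:factor} and \eqref{eq:cyl}, the function $\xi_j:=P_j(z_t+Az)$ satisfies $\xi_j'-(\alpha+j)\xi_j=P_jf(z)$. Since it is bounded, $\xi_j=-P_jg$. This proves \eqref{eq:first}.

For $|x|>e^t$, the function $|w|$ lies below the harmonic function that agrees with it on $|x|=e^t$ and vanishes at infinity. This means that, pointwise on $\s$,
$$|z(t+s)|\leq e^{(\alpha+2-N)s}e^{-s\Lambda}|z(t)|\qquad\text{for }s>0.$$
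The operator $e^{-s\Lambda}$ is a contraction in $L^2(\s)$, and $e^{-\Lambda}$ is given by a bounded Poisson kernel. This yields the first estimate in \eqref{eq:bounds}, and also
$$|g(t)|_2\leq\delta(t)\int_0^\infty e^{-\alpha s}|z(t+s)|_2\dd s\leq\frac{\delta(t)}{N-2}|z(t)|_2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:mode}
If $L=0$, there is $k\geq0$ such that $\beta_k\geq\alpha$ and $y:=P_kz$ satisfies
\begin{equation}\label{eq:mode}
|z-y|_2=o(|y|_2)\qquad\text{and}\qquad|y'+(\beta_k-\alpha)y|_2\leq2\delta|y|_2\qquad\text{as }t\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
By compactness, $\delta(t)\to0$. For $j\geq0$ let $X:=\sum_{i\leq j}|P_iz|_2^2$, $Z:=|z|_2^2-X$ and $m_j:=X/|z|_2^2$. Lemma \ref{lem:first} gives
$$X'\geq-2(\beta_j-\alpha)X-2\delta|z|_2^2,\qquad Z'\leq-2(\beta_j+1-\alpha)Z+2\delta|z|_2^2.$$
Hence
$$m_j'=\frac{X'Z-XZ'}{|z|_2^4}\geq2m_j(1-m_j)-2\delta.$$
Given $\kappa\in(0,\frac12)$, choose $T_\kappa$ such that $2\delta\leq\kappa(1-\kappa)$ in $[T_\kappa,\infty)$. If $m_j(t)\geq\kappa$ for some $t\geq T_\kappa$, then $m_j\geq1-\kappa$ from some time on. So each $m_j$ tends to $0$ or to $1$. As $m_j(T_{1/4})\to1$ when $j\to\infty$, the limit is $1$ for some $j$. Let $k$ be the least such $j$. Then $|y|_2/|z|_2\to1$, and \eqref{eq:mode} follows from Lemma \ref{lem:first}. In particular, $(\log|y|_2)'\to\alpha-\beta_k$. Since $y\to0$, this forces $\beta_k\geq\alpha$.
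\end{proof}

\begin{lemma}\label{lem:reduction}
Assume that $L=0$ and $\beta_k=\alpha$. Define $Y(\tau):=t^{\frac1{p-2}}y(t)$, where $t=e^\tau$, and
$$\Phi:\cH_k\to\R,\qquad\Phi(Y):=\frac1{ap}|Y|_p^p-\frac1{2(p-2)}|Y|_2^2.$$
There is $C_0>1$ such that, for large $\tau$,
\begin{equation}\label{eq:flow}
C_0^{-1}\leq|Y|_2\leq C_0\qquad\text{and}\qquad|Y'+\nabla\Phi(Y)|_2\leq C_0e^{-\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Here $\alpha\geq1$ and $a=\alpha+k$. Let $\mu:=|y|_2$ and $\kappa:=\frac1{4p}$. As $\mu'/\mu\to0$, \eqref{eq:bounds} and \eqref{eq:mode} provide $T$ such that
\begin{equation}\label{eq:slow}
\mu(s)\leq e^{\kappa|t-s|}\mu(t)\quad\text{and}\quad|z(t)|_\infty\leq C\mu(t)\qquad\text{for all }s,t\geq T.
\end{equation}
From the definition of $g$ we get $|y'|_2\leq|g|_2\leq C\mu^{p-1}$.

The operator $A$ acts on $\cH_j$ as multiplication by $j-k$. We integrate the modes $j>k$ of \eqref{eq:first} from $T$, and the modes $j<k$ from infinity. By \eqref{eq:slow},
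$$|z(t)-y(t)|_2\leq Ce^{-t}+C\int_T^\infty e^{-|t-s|}\mu(s)^{p-1}\dd s\leq C\mu(t)^{p-1}.$$
Together with the bound for $y'$, this gives $|z(t+s)-y(t)|_2\leq Ce^{\kappa(p-1)s}\mu(t)^{p-1}$ for $s\geq0$. All norms in $\cH_k$ are equivalent, so \eqref{eq:slow} yields
$$|f(z(t+s))-f(y(t))|_2\leq Ce^{s/2}\mu(t)^{2p-3}.$$
Consequently,
\begin{equation}\label{eq:ode}
y'(t)=-\int_0^\infty e^{-as}P_kf(z(t+s))\dd s=-\frac1aP_kf(y(t))+O(\mu(t)^{2p-3}).
\end{equation}
Taking the inner product with $y$, we find that
$$(\mu^{2-p})'=\frac{p-2}a\,\frac{|y|_p^p}{\mu^p}+O(\mu^{p-2}).$$
For large $t$ the right-hand side lies between two positive constants. Hence so does $t\mu^{p-2}$, which is the first claim. Multiplying \eqref{eq:ode} by $t^{\frac{p-1}{p-2}}$ gives $Y'=\frac1{p-2}Y-\frac1aP_kf(Y)+O(t^{-1})$, which is the second.
\end{proof}

\begin{lemma}\label{lem:KL}
In Lemma \ref{lem:reduction}, $Y(\tau)$ converges as $\tau\to\infty$ to a nonzero solution of \eqref{eq:Y}.
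\end{lemma}

\begin{proof}
If $\widetilde Y$ is the homogeneous harmonic polynomial that extends $Y\in\cH_k$, then $|Y|_p^p=(N+kp)\int_{B_1}|\widetilde Y|^p$. Since $p=p_k$ is rational, the integrand is a semialgebraic function of $(Y,x)$. Parameter integrals of such functions belong to the algebra generated by the globally subanalytic functions and their logarithms; see \cite{clr} and \cite[Theorem 1.3]{cm}. So the $\cC^1$ function $\Phi$ is definable in the structure $\R_{\mathrm{an,exp}}$, which is o-minimal \cite{dmm}.

Let $Y_*$ be a cluster point of $Y(\tau)$. Kurdyka's inequality for definable $\cC^1$ functions (\cite[Theorem 1]{k}; see \cite[Section 4]{abrs} for this form) provides a neighborhood $\mathcal V$ of $Y_*$, a number $b>0$, and a positive, continuous, nonincreasing function $\phi\in L^1(0,b)$ such that
$$\phi\big(\Phi(Y)-\Phi(Y_*)\big)\,|\nabla\Phi(Y)|_2\geq1\qquad\text{if }Y\in\mathcal V\text{ and }0<\Phi(Y)-\Phi(Y_*)<b.$$
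We adapt \L ojasiewicz's length argument to the perturbed flow \eqref{eq:flow}. Set
$$H:=\Phi(Y)-\Phi(Y_*)+C_0^2e^{-2\tau},\qquad m:=|\nabla\Phi(Y)|_2+C_0e^{-\tau}.$$
By \eqref{eq:flow}, $|Y'|_2\leq m$ and $H'\leq-\frac14m^2<0$. As $Y_*$ is a cluster point, $H$ decreases to $0$.

Let $\tau$ be large and $Y(\tau)\in\mathcal V$. If $\Phi(Y)-\Phi(Y_*)\geq H/2$, then $\phi(H/2)m\geq1$. Otherwise $H\leq2C_0^2e^{-2\tau}\leq2m^2$. In both cases $\widetilde\phi(H)m\geq1$, where $\widetilde\phi(s):=\phi(s/2)+\sqrt{2/s}$. Therefore
$$|Y'|_2\leq\widetilde\phi(H)m^2\leq-4\widetilde\phi(H)H'.$$
So the length of the curve $Y$ after a large time $\tau_1$, for as long as it stays in $\mathcal V$, is at most $4\int_0^{H(\tau_1)}\widetilde\phi$. We can choose $\tau_1$ so that this number and $|Y(\tau_1)-Y_*|_2$ are arbitrarily small. Then the curve never leaves $\mathcal V$, and $Y(\tau)\to Y_*$. By \eqref{eq:flow}, $Y_*\neq0$ and $\nabla\Phi(Y_*)=0$. The latter equation is \eqref{eq:Y}, because $\frac a{p-2}=\frac12\beta_k(\beta_k+k)$.
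\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
If $L>0$, Lemma \ref{lem:energy} and \eqref{eq:schauder} prove the theorem with $k=0$, and we are in case $(iii)$. Let $L=0$, and take $k$ as in Lemma \ref{lem:mode}. Then $p\geq p_k$.

If $p>p_k$, then $|z(t)|_2$ decays exponentially by \eqref{eq:mode}, and so does $\delta$ by \eqref{eq:bounds}. The function $\widehat y:=e^{(\beta_k-\alpha)t}y$ satisfies $|\widehat y\,'|_2\leq2\delta|\widehat y|_2$. As $\delta$ is integrable, $\widehat y$ has a nonzero limit $Y\in\cH_k$. If $p=p_k$, Lemma \ref{lem:KL} shows that $t^{\frac1{p-2}}y(t)$ tends to a nonzero solution $Y$ of \eqref{eq:Y}.

In both cases \eqref{eq:mode} implies that $\psi_r\to Y$ in $L^2(\s)$. By \eqref{eq:schauder} and \eqref{eq:bounds}, $\psi_r$ is bounded in $\cC^{2,\gamma}(\s)$ for large $r$. So it converges in $\cC^2(\s)$, and the remaining assertions follow.
\end{proof}

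\section{The symmetries of the limit profiles at infinity}\label{sec:shape}

For $\xi\in\s$ let $\sigma_\xi$ be the reflection in the hyperplane $\xi^\perp$, and let $\s_\xi:=\{\theta\in\s:\theta\cdot\xi>0\}$. A function $\omega\in\cC^0(\s)$ is foliated Schwarz symmetric with respect to $\nu$ if and only if
\begin{equation}\label{eq:fss}
\omega\geq\omega\circ\sigma_\xi\quad\text{in }\s_\xi\qquad\text{whenever }\xi\cdot\nu>0.
\end{equation}
Indeed, two distinct points $\theta,\theta'\in\s$ are exchanged by $\sigma_\xi$ with $\xi:=\frac{\theta-\theta'}{|\theta-\theta'|}$, and $\theta\in\s_\xi$.

We begin with the comparison argument of Brezis and Oswald \cite{bo}.

\begin{lemma}\label{lem:comparison}
Let $V_1\subset V_2$ be open subsets of $\s$. Let $\omega_1,\omega_2\in\cC^2(\s)$ be solutions of \eqref{eq:sphere} with $\omega_i>0$ in $V_i$ and $\omega_1=0$ on $\partial V_1$. Then $\omega_1\leq\omega_2$ in $V_1$.
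\end{lemma}

\begin{proof}
For $\eta>0$ let $a_i:=\omega_i+\eta$ and $\vp_i:=(a_1^2-a_2^2)^+/a_i\in H_0^1(V_1)$. Where $\omega_1>\omega_2$,
$$\nabla\omega_1\cdot\nabla\vp_1-\nabla\omega_2\cdot\nabla\vp_2=(a_1^2+a_2^2)\,|\nabla\log(a_1/a_2)|^2\geq0.$$
Test the equation for $\omega_i$ with $\vp_i$, subtract, and let $\eta\to0$. By dominated convergence,
$$\int_{V_1}(\omega_1^{p-2}-\omega_2^{p-2})(\omega_1^2-\omega_2^2)^+\leq0,$$
which proves the claim.
\end{proof}

In particular, $\omega_\nu$ is unique. Testing its equation with $\theta\cdot\nu$ shows that it can only exist if $\ell>\lambda_1$, that is, if $p<p_1$. In that range it is produced by the proof of Theorem \ref{thm:rates} with $k=1$.

\begin{lemma}\label{lem:monotone}
Let $\omega$ be a nontrivial solution of \eqref{eq:sphere}. If $\omega$ does not change sign, then $\omega=\pm\ell^{1/(p-2)}$. If it changes sign and is foliated Schwarz symmetric with respect to $\nu$, then $\omega=\omega_\nu$.
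\end{lemma}

\begin{proof}
If $\omega\geq0$, then $\omega>0$ by the strong maximum principle. Evaluating \eqref{eq:sphere} at the extrema of $\omega$ gives $(\max\omega)^{p-2}\leq\ell\leq(\min\omega)^{p-2}$. This proves the first statement.

In the second case, $\omega$ solves a regular second order ODE in the polar angle on $(0,\pi)$, so its zeros there are simple. Hence $V_\pm:=\{\pm\omega>0\}$ are two spherical caps with a common boundary, on which $|\nabla\omega|$ is constant. Replacing $(\omega,\nu)$ with $(-\omega,-\nu)$ if necessary, we assume that $V_+$ is not larger than $V_-$. Choose a rotation $T$ such that $TV_+\subset V_-$ and their boundaries touch at some point $\theta_0$.

By Lemma \ref{lem:comparison}, $d:=-\omega-\omega\circ T^{-1}\geq0$ in $TV_+$. This function solves a linear equation with bounded coefficients, and both $d$ and $\nabla d$ vanish at $\theta_0$. Hopf's lemma gives $d\equiv0$ in $TV_+$. So $TV_+=V_-$, both caps are hemispheres, and $\omega$ is odd with respect to $\nu^\perp$.
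\end{proof}

The next argument is in the spirit of Pacella and Weth \cite{pw}.

\begin{lemma}\label{lem:p2}
If $p\geq p_2$, every solution $\omega$ of \eqref{eq:sphere} is foliated Schwarz symmetric.
\end{lemma}

\begin{proof}
Let $\xi\in\s$ and $d:=\omega-\omega\circ\sigma_\xi\in H_0^1(\s_\xi)$. Suppose that $d$ changes sign in $\s_\xi$. As $f$ is strictly increasing, testing the equation for $d$ with its positive and negative parts $d^\pm$ gives
$$\int_{\s_\xi}|\nabla d^\pm|^2<\ell\int_{\s_\xi}|d^\pm|^2.$$
So the second Dirichlet eigenvalue of $\s_\xi$ is smaller than $\ell$. The Dirichlet eigenfunctions of $\s_\xi$ are the spherical harmonics that are odd with respect to $\xi^\perp$, so this eigenvalue is $\lambda_2$. This contradicts \eqref{eq:factor}.

Hence $d$ does not change sign in $\s_\xi$. Let $b:=\int_\s\omega(\theta)\theta\in\rn$. Then $\int_{\s_\xi}d(\theta)\,\theta\cdot\xi=b\cdot\xi$. If $b=0$, then $d\equiv0$ for every $\xi$, and $\omega$ is constant. Otherwise \eqref{eq:fss} holds with $\nu:=b/|b|$.
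\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
In cases $(i)$ and $(ii)$ of Theorem \ref{thm:decay} we already know that $\psi_r\to Y\in\cH_k$. If $w$ is foliated Schwarz symmetric with respect to $\nu$, so is $Y$. Then either $Y$ is constant and $k=0$, or $\int_\s Y\,\theta\cdot\nu>0$. In the latter case $k=1$ and $Y$ is a positive multiple of $\theta\cdot\nu$.

Consider case $(iii)$. Under either hypothesis of the theorem, the cluster points of $\psi_r$ are foliated Schwarz symmetric. By Lemma \ref{lem:monotone}, each one is $\pm\ell^{1/(p-2)}$ or some $\omega_\nu$.

If one of them is constant, say positive, then $w>0$ on some large sphere. By the maximum principle, $w\geq0$ outside it. So every cluster point equals $\ell^{1/(p-2)}$, and $\rho_0(r)=r^{-\alpha}$.

Otherwise, let $\omega_\nu$ be a cluster point and let $\xi\cdot\nu>0$. In $\s_\xi$, the function $\omega_\nu-\omega_\nu\circ\sigma_\xi$ is a nonnegative nontrivial solution of a linear equation. So it is positive and has nonzero normal derivative on $\partial\s_\xi$. By $\cC^1$ convergence, $W:=w-w\circ\sigma_\xi\geq0$ on $r\s_\xi$ for some large $r$. In $\{|x|>r,\ x\cdot\xi>0\}$ we have $\Delta W=c(x)W$ with $c\geq0$, and $W$ vanishes on $\xi^\perp$ and at infinity. Hence $W\geq0$ in this set. It follows that every cluster point satisfies \eqref{eq:fss} with the same $\nu$, so it equals $\omega_\nu$. In this case $p<p_1$ and $\rho_1(r)=r^{-\alpha}$.
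\end{proof}

\section{Existence of limit profiles with prescribed decay}\label{sec:rates}

Let $\Omega$ be radially symmetric and let $h_k(x):=\operatorname{Re}(x_1+\mathrm ix_2)^k$. The zero set of $h_k$ consists of $k$ hyperplanes. The reflections in them generate a finite group $\Gamma$, trivial if $k=0$, which permutes the components of $\{h_k\neq0\}$ transitively. We call $u$ \emph{equivariant} if $u\circ T=(\det T)u$ for all $T\in\Gamma$. The function $h_k$ is equivariant.

\begin{lemma}\label{lem:equivariant}
For each $\eps>0$, problem \eqref{eq:rescaled} has an equivariant solution $u_\eps\neq0$ with $u_\eps h_k\geq0$. These solutions are bounded in $D^{1,2}(\rn)$ for $\eps\leq1$.
\end{lemma}

\begin{proof}
Let $m_\eps$ be the infimum of $\|u\|_\eps^2$ over the equivariant $u\in H^1(\rn)$ such that $\irn Q|u|^p\geq1$. This set contains a multiple of $h_k\vp$ for any radial $\vp\in\cC_c^\infty(\Omega)\ssm\{0\}$. It is weakly sequentially closed, by Rellich's theorem and Fatou's lemma. So $m_\eps$ is attained at some $u$, and $\irn Q|u|^p=1$ by homogeneity.

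As $u$ has zero trace on the hyperplanes, we may replace it with $\operatorname{sign}(h_k)|u|$. By the Lagrange multiplier rule and the principle of symmetric criticality, $u_\eps:=m_\eps^{1/(p-2)}u$ solves \eqref{eq:rescaled}. Finally, $\|u_\eps\|_\eps^2=m_\eps^{p/(p-2)}\leq m_1^{p/(p-2)}$ if $\eps\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
By Lemmas \ref{lem:equivariant} and \ref{lem:compact}, a subsequence of $(u_{\eps_n})$ converges in $E$ to a nontrivial equivariant solution $w$ of \eqref{eq:limit} with $wh_k\geq0$. Let $j$ be the integer given by Theorem \ref{thm:decay}, and let $\psi$ be a cluster point of $w(r\,\cdot)/\rho_j(r)$. Then $\psi$ is nontrivial and equivariant, and $\psi h_k\geq0$. So $\int_\s\psi h_k>0$.

If $p\geq p_j$, then $\psi\in\cH_j$, and orthogonality forces $j=k$. The polynomial of degree $k$ that extends $\psi$ vanishes on the $k$ hyperplanes. Hence it is a multiple of $h_k$, with a positive coefficient.

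If $p<p_j$, then $\psi$ solves \eqref{eq:sphere}, and
$$(\ell-\lambda_k)\int_\s\psi h_k=\int_\s f(\psi)h_k>0.$$
Thus $p<p_k$ and $\rho_j=\rho_k$. By equivariance and the strong maximum principle, $\psi h_k>0$ wherever $h_k\neq0$. Lemma \ref{lem:comparison}, applied in each component of $\s\cap\{h_k\neq0\}$, shows that there is only one such $\psi$. So $w(r\,\cdot)/\rho_k(r)\to\psi$ in $\cC^2(\s)$.
\end{proof}

\end{document}
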